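\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}
\numberwithin{equation}{section}

\title{On a Short Proof of Hosoya's Theorems for the Hamilton-Jacobi-Bellman Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosoya proved that, in a class of capital accumulation models with unbounded utility, the value function is the only increasing and concave classical solution of the Hamilton-Jacobi-Bellman (HJB) equation that satisfies a growth condition. We give a short and elementary proof. Allowing free disposal lets us write down the paths we need instead of solving the state equation for them. A quadratic barrier replaces the truncation of consumption, and uniqueness follows from the sign of the derivative of the difference of two solutions. Several of the original hypotheses turn out to be unnecessary, and the feedback rule yields an optimal path without further conditions.
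\end{abstract}

\section{Introduction}
Macroeconomists often study a continuous-time growth model by solving its HJB equation and taking the solution to be the value function. This practice needs justification. Utility functions such as $\log c$ are unbounded, consumption has no upper limit, and the marginal product of capital may be infinite at zero. Even the Ramsey-Cass-Koopmans (RCK) model therefore lies outside the standard theory for bounded Lipschitz data presented in Bardi and Capuzzo-Dolcetta \cite{BCD}.

Hosoya \cite{H1} supplied a justification in two main theorems. The first says that the value function is an increasing and concave classical solution of the HJB equation and satisfies a growth condition. The second says that no other function has these properties. The proofs are long, and we know of no later proof that shortens them. The treatment of the RCK model in \cite{H2} assumes that an optimal path exists, and the extension to non-smooth technologies in \cite{H3} quotes the central propositions of \cite{H1}.

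This paper proves both theorems in full (Theorems \ref{T1} and \ref{T2}), under somewhat weaker assumptions. Beyond calculus and Lebesgue integration, we use only textbook facts on concave functions and scalar autonomous differential equations. No result of \cite{H1,H2,H3} is assumed.

Section 2 explains what makes the proof shorter. Section 3 sets up the model, and Section 4 contains the results and their proofs. Section 5 gives an example and identifies the ideas taken from earlier work. Section 6 concludes.

\section{Motivation}
The argument of \cite{H1} meets three obstacles, and we avoid each of them.

The first is the state equation $\dot k=F(k,c)$, which need not be Lipschitz at $k=0$. To build a path, \cite{H1} chooses $c$ and solves for $k$, and continues the solution through zero by Zorn's lemma and Schauder's fixed point theorem. We choose $k$ and solve for $c$, which is a scalar equation at each date. The constraint can then be weakened to $\dot k\le F(k,c)$, so that convex combinations of paths and straight lines become available.

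The second is that consumption is unbounded, so the error terms in the usual derivation of the HJB equation are not uniform over paths. The remedy in \cite{H1} is to bound consumption, estimate the errors, and remove the bound by a limit argument. We follow a path until it leaves a small interval of capital stocks. No error term appears, and the speed of the path does not matter.

The third is the absence of a boundary condition at $k=0$. For uniqueness, \cite{H1} differentiates the equation along a feedback path with the help of Alexandrov's theorem, and then proves a verification theorem. We use one difference quotient and compare two solutions directly.

\section{Model and Definitions}
\subsection{Model}
Write $\R_+=[0,\infty[$ and $\R_{++}=\,]0,\infty[$. The words ``increasing'' and ``decreasing'' are meant strictly, and $u_c,F_c$ denote partial derivatives in $c$. Given an initial stock $x>0$, the planner maximizes
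\[J(k,c)=\int_0^\infty e^{-\rho t}u(c(t),k(t))\,dt\]
subject to
\begin{equation}\label{MODEL}
\dot k(t)=F(k(t),c(t))\ \text{a.e.},\qquad k(0)=x,\qquad k(t)\ge0,\qquad c(\cdot)\in W.
\end{equation}
Among the measurable functions $\R_+\to\R_+$, let $W_1$ consist of the locally integrable ones and $W_2$ of the locally bounded ones. For $\theta>0$, let $u_\theta(y)=\int_1^ys^{-\theta}ds$ be the CRRA function.

\begin{ass}
The discount rate $\rho$ is positive, and $W\in\{W_1,W_2\}$.
\end{ass}
\begin{ass}
The function $u:\R_+^2\to\R\cup\{-\infty\}$ is continuous, concave and nondecreasing. On $\R_{++}^2$ it is finite, $C^1$, and increasing in $c$.
\end{ass}
\begin{ass}
The function $F:\R_+^2\to\R$ is continuous, concave and decreasing in $c$, with $F(0,0)=0$ and $F(k_0,0)>0$ for some $k_0>0$.
\end{ass}
\begin{ass}
For each $k>0$, $u_c(\cdot,k)$ decreases from $+\infty$ to $0$ on $\R_{++}$.
\end{ass}
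\begin{ass}
On $\R_{++}^2$, $F$ is continuously differentiable in $c$.
\end{ass}
\begin{ass}
There are $\gamma,\delta,\theta,a>0$, $b\ge0$ and $C\in\R$ such that $(\gamma,-\delta)$ is a supergradient of $F$ at some point of $\R_{++}\times\R_+$, $(1-\theta)\gamma<\rho$, and
\[u(c,k)\le au_\theta(c)+bu_\theta(k)+C\quad\text{on }\R_{++}^2.\]
\end{ass}
\begin{ass}
There is $k_1>0$ such that $D_{k,+}F(k_1,c)>\rho$ for every $c\ge0$, where $D_{k,+}$ is the right derivative in $k$.
\end{ass}

Each assumption is implied by the one with the same number in \cite{H1}. That paper also requires that $u(c,0)$ be finite for some $c$, that $\partial u/\partial k$ be bounded near $c=0$, that $F$ satisfy a certain lower bound, that $F(\cdot,c)$ rise near zero for every $c$, and, in Assumption 7, that $u_c$ and $F_c$ be $C^1$ in $k$. We omit these requirements.

\subsection{The Value Function and the HJB Equation}
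A pair $(k,c)$ is \textbf{admissible} from $x$ if $k$ is locally absolutely continuous, (\ref{MODEL}) holds, and $J(k,c)$ is defined in $[-\infty,\infty]$. The \textbf{value function} $\bar V(x)$ is the supremum of $J$ over these pairs. With
\[H(k,p)=\sup_{c\ge0}\{pF(k,c)+u(c,k)\},\]
a \textbf{classical solution} of the HJB equation is a $C^1$ function $V:\R_{++}\to\R$ such that
\[\rho V(k)=H(k,V'(k))\quad\text{for all }k>0.\]

We also call $(k,c)$ \textbf{feasible} from $x$ if $k$ is locally absolutely continuous (locally Lipschitz when $W=W_2$) and (\ref{MODEL}) holds with $\dot k\le F(k,c)$ in place of equality. Admissible pairs are feasible. Feasibility is preserved by concatenation and, as $F$ is concave, by convex combination.

\subsection{The Growth Condition}
The \textbf{pure accumulation path} $k^+(t,x)$ solves $\dot k=F(k,0)$, $k(0)=x$; Lemma \ref{L1} shows that it is well defined. The class $\mathscr V$ consists of the increasing concave functions $V:\R_{++}\to\R$ that satisfy the \textbf{growth condition}
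\begin{equation}\label{GC}
\lim_{t\to\infty}e^{-\rho t}V(k^+(t,x))=0\quad\text{for all }x>0.
\end{equation}

\subsection{Facts on Concave Functions}
Let $G:\R_{++}\to\R$ be concave, and let $\partial G(x)$ be the set of $p$ with $G(k)\le G(x)+p(k-x)$ for all $k>0$. We use the following facts \cite[Sections 10 and 23--25]{R}. The function $G$ is locally Lipschitz and is differentiable outside a countable set. The set $\partial G(x)$ is a nonempty compact interval, and each of its endpoints is a limit of $G'(x_n)$ along points of differentiability $x_n\to x$. If $\partial G(x)$ is a singleton for every $x$, then $G$ is $C^1$.

\section{Results}
Assumptions 1--6 are in force throughout this section. Assumption 7 is used only in Subsection 4.4.

\subsection{Lemmas}
We first put Assumption 6 in a convenient form. The supergradient inequality gives $B\ge1$ such that
\begin{equation}\label{FB}
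F(k,c)\le\gamma(k+B)-\delta c\quad\text{on }\R_+^2.
\end{equation}
Choose $\alpha\in\,]0,1[$ with $\alpha\ge1-\theta$ and $\alpha\gamma<\rho$. Since $u_\theta(y)$ is nonincreasing in $\theta$, we have $u_\theta(y)\le u_{1-\alpha}(y)\le y^\alpha/\alpha$. Hence, for some $L>0$,
\begin{equation}\label{UB}
u(c,k)\le L(1+c^\alpha+k^\alpha)\quad\text{on }\R_+^2.
\end{equation}
Note also that $F(\cdot,0)>0$ on $]0,k_0]$, by concavity.

\begin{lem}\label{L1}
Let $g:\R_{++}\to\R$ be continuous, positive on some interval $]0,m]$, and at most $\gamma(k+B)$. For $x>0$, the problem $\dot k=g(k)$, $k(0)=x$ has a solution on $\R_+$, and every solution satisfies
\[\min\{x,m\}\le k(t)\le(x+B)e^{\gamma t}.\]
In particular, $k^+(t,x)$ exists, is unique, and obeys these bounds with $m=k_0$.
\end{lem}
\begin{proof}
A solution cannot cross downward a level at which $g>0$, and $e^{-\gamma t}(k(t)+B)$ is nonincreasing. This gives the bounds. They confine a solution to a compact subset of $\R_{++}$ on bounded time intervals, so the local solution given by Peano's theorem extends to $\R_+$. Uniqueness for $g=F(\cdot,0)$ holds because this function is locally Lipschitz on $\R_{++}$.
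\end{proof}

\begin{lem}\label{L2}
Let $(k,c)$ be feasible from $x$, and put $z(t)=(x+B)e^{\gamma t}$. Then
\begin{equation}\label{BUD}
\frac{k(t)+B}{z(t)}+\delta\int_0^t\frac{c(s)}{z(s)}\,ds\le1\quad\text{for all }t\ge0.
\end{equation}
Moreover, $J(k,c)$ is defined and is at most $M(x+B)^\alpha$, where $M=L(3/(\rho-\alpha\gamma)+1/\delta)$.
\end{lem}
\begin{proof}
By (\ref{FB}), the derivative of $(k+B)/z$ is at most $-\delta c/z$ a.e., which gives (\ref{BUD}). Since $z\ge\max\{1,k\}$ and $(c/z)^\alpha\le1+c/z$, (\ref{UB}) yields
\[e^{-\rho t}\max\{u(c,k),0\}\le L(x+B)^\alpha e^{-(\rho-\alpha\gamma)t}(3+c/z).\]
By (\ref{BUD}), the integral of the right side is at most $M(x+B)^\alpha$.
\end{proof}

\begin{lem}[Free disposal]\label{L3}
$\bar V(x)$ is the supremum of $J$ over all pairs feasible from $x$.
\end{lem}
\begin{proof}
Let $(k,c)$ be feasible. The function $F(k(t),\cdot)$ is continuous and decreases to $-\infty$. So for almost every $t$ there is exactly one $\hat c(t)\ge c(t)$ with $F(k(t),\hat c(t))=\dot k(t)$; put $\hat c=c$ at the other dates. The function $\hat c$ is measurable because, for $y\ge0$, the sets $\{\hat c>y\}$ and $\{F(k,y)>\dot k\}$ agree up to a null set. By (\ref{FB}), $\delta\hat c\le\gamma(k+B)-\dot k$ wherever $\hat c\ne c$, so $\hat c\in W$. By Lemma \ref{L2}, $(k,\hat c)$ is admissible, and $J(k,\hat c)\ge J(k,c)$.
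\end{proof}

\subsection{Basic Propositions}
\begin{prop}\label{P1}
For $k,p>0$, the supremum defining $H(k,p)$ is attained at a single point $c^*(p,k)$. This point is positive and satisfies $pF_c+u_c=0$. Both $c^*$ and $H$ are continuous on $\R_{++}^2$.
\end{prop}
\begin{proof}
The function $g(c)=pF(k,c)+u(c,k)$ is strictly concave on $\R_{++}$. As $F_c$ is negative and nonincreasing in $c$, Assumption 4 makes $g'$ positive near $0$ and negative near $\infty$. This proves the first two claims. For $0<\varepsilon<c^*$, the inequalities $g(c^*\pm\varepsilon)<g(c^*)$ survive a small change of $(p,k)$, and by concavity they keep the new maximizer within $\varepsilon$ of the old one. Thus $c^*$ is continuous, and so is $H$.
\end{proof}

\begin{prop}\label{P2}
The function $\bar V$ is finite, concave and nondecreasing, and satisfies $(\ref{GC})$. Moreover, $\rho\bar V(x)<\sup u$ for all $x>0$.
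\end{prop}
\begin{proof}
Let $0<y\le k_0$, and choose $c_0>0$ with $F(y,c_0)\ge0$. For $x\ge y$, the pair
\[k(t)=\max\{x-Nt,y\},\qquad c(t)=c_0\]
is feasible once $N>\max_{k\in[y,x]}|F(k,c_0)|$. By Lemmas \ref{L2} and \ref{L3},
\begin{equation}\label{VB}
u(c_0,y)/\rho\le\bar V(x)\le M(x+B)^\alpha\quad\text{for all }x\ge y.
\end{equation}
As $y$ can be arbitrarily small, $\bar V$ is finite. It is concave by Lemma \ref{L3}, because $J$ is concave and convex combinations of feasible pairs are feasible. A concave function that is bounded below on $[y,\infty[$ is nondecreasing. Condition (\ref{GC}) follows from (\ref{VB}), the bounds on $k^+$ in Lemma \ref{L1}, and $\alpha\gamma<\rho$.

For the last claim we may assume $S=\sup u<\infty$. Put $K=(x+B)e^\gamma$. By (\ref{BUD}), each pair feasible from $x$ has $k\le K$ on $[0,1]$ and $\int_0^1c\,dt\le K/\delta$. Hence $c\le2K/\delta$ on at least half of $[0,1]$, and
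\[S/\rho-J(k,c)\ge\tfrac12e^{-\rho}\bigl(S-u(2K/\delta,K)\bigr).\]
The right side does not depend on the pair, and it is positive because $u$ is increasing in $c$.
\end{proof}

\subsection{The Value Function Solves the HJB Equation}
\begin{thm}\label{T1}
Under Assumptions 1--6, $\bar V$ belongs to $\mathscr V$ and is a classical solution of the HJB equation.
\end{thm}
\begin{proof}
We establish the equation for every supergradient and then exclude kinks.

\step{1}{If $p\in\partial\bar V(x)$ and $c>0$, then $pF(x,c)+u(c,x)\le\rho\bar V(x)$.}
First let $\bar V$ be differentiable at $x$, and take $v<F(x,c)$. For small $h>0$, the line $x+vt$ with constant consumption $c$ is feasible on $[0,h]$. Continuing it by an arbitrary feasible pair, we get from Lemma \ref{L3}
\[\bar V(x)\ge\int_0^he^{-\rho t}u(c,x+vt)\,dt+e^{-\rho h}\bar V(x+vh).\]
Equality holds at $h=0$, so differentiation there gives $v\bar V'(x)+u(c,x)\le\rho\bar V(x)$. Now let $v\uparrow F(x,c)$. At a general $x$, the claim passes by continuity to the endpoints of $\partial\bar V(x)$, and then to the whole interval because it is affine in $p$.

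\step{2}{Every $p\in\partial\bar V(x)$ is positive. Hence $\bar V$ is increasing, and $\bar V\in\mathscr V$.}
Otherwise $\bar V$, being concave and nondecreasing, is constant on $[x,\infty[$. Step 1 then gives $u(c,k)\le\rho\bar V(x)$ for all $c>0$ and $k>x$. Since $u$ is nondecreasing, $\sup u\le\rho\bar V(x)$, contrary to Proposition \ref{P2}.

\step{3}{If $p\in\partial\bar V(x)$, then $H(x,p)=\rho\bar V(x)$.}
By Step 1 we need only exclude $H(x,p)<\rho\bar V(x)$. Assume this inequality, and for $0<r<x$ define
\[\varphi(k)=\bar V(x)+p(k-x)+(k-x)^2-r^2.\]
Then $\varphi\ge\bar V$ at $x\pm r$. Since $H$ is continuous at $(x,p)$, we can fix $r$ so small that $H(k,\varphi'(k))\le\rho\varphi(k)$ on $[x-r,x+r]$. Take any pair admissible from $x$, and let $\tau\in\,]0,\infty]$ be the first time at which $|k(t)-x|=r$. For almost every $t<\tau$,
\[e^{-\rho t}u(c(t),k(t))\le-\frac{d}{dt}\bigl[e^{-\rho t}\varphi(k(t))\bigr].\]
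If $\tau<\infty$, the payoff after $\tau$ is at most $e^{-\rho\tau}\bar V(k(\tau))\le e^{-\rho\tau}\varphi(k(\tau))$. If $\tau=\infty$, then $e^{-\rho t}\varphi(k(t))\to0$. In both cases integration gives $J(k,c)\le\varphi(x)$. Thus $\bar V(x)\le\varphi(x)=\bar V(x)-r^2$, which is absurd.

\step{4}{$\bar V$ is $C^1$.}
Suppose that some $\partial\bar V(x)$ has an interior point $p$, and put $c=c^*(p,x)$. On $\partial\bar V(x)$, the affine function $q\mapsto qF(x,c)+u(c,x)$ is at most $H(x,q)=\rho\bar V(x)$, with equality at $p$. It therefore equals $\rho\bar V(x)$ throughout, so $c=c^*(q,x)$ for every $q\in\partial\bar V(x)$. But $qF_c(x,c)+u_c(c,x)=0$ holds for only one $q$, as $F_c<0$. Hence each $\partial\bar V(x)$ is a singleton, $\bar V$ is $C^1$, and Step 3 is the HJB equation.
\end{proof}

\subsection{Uniqueness and Optimal Paths}
\begin{thm}\label{T2}
Under Assumptions 1--7, the only classical solution of the HJB equation in $\mathscr V$ is $\bar V$.
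\end{thm}
\begin{proof}
By Theorem \ref{T1} and symmetry, it is enough to show that $V\le U$ for any two classical solutions $V,U\in\mathscr V$. As $V$ is increasing and concave, $V'>0$, and we can define
\[c_V(k)=c^*(V'(k),k),\qquad s(k)=F(k,c_V(k)).\]

\step{1}{$s>0$ on $]0,k_1]$.}
Suppose that $k\le k_1$ and $s(k)\le0$. Put $c=c_V(k)$ and let $y>k$. The consumption $c$ attains the supremum in the HJB equation at $k$ and is a candidate at $y$. Since $u(c,y)\ge u(c,k)$ and $V'(y)\le V'(k)$,
\begin{align*}
\rho\bigl(V(y)-V(k)\bigr)&\ge V'(y)F(y,c)-V'(k)F(k,c)\\
&\ge V'(y)\bigl(F(y,c)-F(k,c)\bigr),
\end{align*}
where the second line uses $F(k,c)\le0$. Divide by $y-k$, let $y\downarrow k$, and cancel $V'(k)$. We obtain $\rho\ge D_{k,+}F(k,c)\ge D_{k,+}F(k_1,c)$, contrary to Assumption 7.

\step{2}{$w=V-U$ is nowhere positive.}
Using $c_V(k)$ as a candidate in the equation for $U$ and subtracting gives
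\begin{equation}\label{CMP}
\rho w(k)\le s(k)w'(k)\quad\text{for all }k>0.
\end{equation}
Suppose that $w(x)>0$, and let $I$ be the component of the open set $\{w>0\}$ that contains $x$. Then $w$ vanishes at any endpoint of $I$ in $\R_{++}$. By (\ref{CMP}), the continuous function $w'$ has no zero in $I$, so it has a constant sign there, and $s$ has the same sign.

If the sign is negative, $w$ grows as we move left from $x$, so $I$ contains $]0,x]$. Then $s<0$ near zero, contrary to Step 1.

If the sign is positive, $I$ likewise contains $[x,\infty[$, and there $F(k,0)\ge s(k)>0$. So $k^+=k^+(t,x)$ stays in $[x,\infty[$, and by (\ref{CMP}),
\[\frac{d}{dt}\bigl[e^{-\rho t}w(k^+)\bigr]=e^{-\rho t}\bigl[F(k^+,0)w'(k^+)-\rho w(k^+)\bigr]\ge0.\]
Thus $e^{-\rho t}w(k^+)\ge w(x)>0$ for all $t$, although both $V$ and $U$ satisfy (\ref{GC}). This is again a contradiction.
\end{proof}

Neither theorem needed an optimal path, but one is now easy to obtain.

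\begin{cor}\label{C1}
Under Assumptions 1--7, for each $x>0$ the problem
\[\dot k=F\bigl(k,c^*(\bar V'(k),k)\bigr),\qquad k(0)=x\]
has a solution on $\R_+$. Every such solution, together with $c(t)=c^*(\bar V'(k(t)),k(t))$, is admissible and attains $\bar V(x)$.
\end{cor}
\begin{proof}
Lemma \ref{L1} applies, by Proposition \ref{P1}, (\ref{FB}), and Step 1 above with $V=\bar V$. The function $c$ is continuous, so the pair is admissible by Lemma \ref{L2}. The HJB equation gives
\[\int_0^Te^{-\rho t}u(c(t),k(t))\,dt=\bar V(x)-e^{-\rho T}\bar V(k(T)),\]
and the last term tends to zero by (\ref{VB}) and the bounds in Lemma \ref{L1}.
\end{proof}

\section{Discussions}
\subsection{An Example}
Take $u(c,k)=\log c+\log k$ and $F(k,c)=\gamma k-c$ with $\gamma>\rho$. This utility is excluded in \cite{H1} because $u(c,0)=-\infty$ for every $c$, but our Assumptions 1--7 hold with $\theta=1$. Here $H(k,p)=\gamma kp-1-\log p+\log k$, and substitution shows that
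\[V(k)=\frac1\rho\left(2\log k+\frac{2\gamma}{\rho}-1+\log\frac\rho2\right)\]
solves the HJB equation. Since $k^+(t,x)=xe^{\gamma t}$, we have $V\in\mathscr V$. Hence $V=\bar V$, and the rule $c=\rho k/2$ is optimal.

\subsection{Relation to Earlier Work}
Theorems \ref{T1} and \ref{T2}, including the class $\mathscr V$, are due to Hosoya \cite{H1}, and several parts of his argument survive here. Proposition \ref{P1} is his first proposition. The passage to one-sided derivatives and the exclusion of kinks in Theorem \ref{T1} follow Steps 7 and 9 of his Proposition 3. Excluding kinks through the strict convexity of the Hamiltonian is itself a familiar method; see \cite[Ch.~II]{BCD} and, for a consumption problem, Tian and Zhu \cite{TZ}. The observation that Assumption 7 keeps the feedback path away from zero comes from his Proposition 4, although our proof of it is different.

Free disposal is a traditional device in growth theory. For $F(k,c)=f(k)-c$, concavity is proved in \cite[Fact 3]{H1} and in \cite{H2} by defining consumption as a residual, and Lemma \ref{L3} carries this idea over to a general technology. Budget estimates like (\ref{BUD}) appear in \cite{H1} and in Bartaloni \cite{B}, who treats a non-concave technology by truncating controls. Stopping at an exit time under a strict test function is a standard technique for viscosity solutions; see Fleming and Soner \cite{FS}. Our contribution is to combine these devices with the direct comparison in Theorem \ref{T2}, so that the auxiliary control problems, fixed point arguments and second derivatives of \cite{H1} are no longer needed.

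Benveniste and Scheinkman \cite{BS} and Rinc\'on-Zapatero and Santos \cite{RS} obtain differentiability of the value function by a different route, which works with an optimal path. Corollary \ref{C1} removes the additional conditions in Corollary 1 of \cite{H1}, as conjectured in the last section of that paper. Optimal paths are also constructed from the value function in \cite{H2,H3}, and we claim no priority for the corollary.

\section{Concluding Remarks}
The characterization of the value function in \cite{H1} follows from free disposal, one budget inequality, a local barrier and a sign argument. The first three also give $H(x,p)=\rho\bar V(x)$ for every supergradient before any smoothness of $\bar V$ is known, while the sign argument relies on the state being one-dimensional. We have not treated several capital goods, random shocks, or the uniqueness of non-smooth solutions studied in \cite{H3}.

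\end{document}
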